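# Optimal identification of orders and delays in time-delayed fractional order systems with unknown equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives a direct inversion mechanism for nonlinear fractional systems with time delays. From $N$ noisy samples of one trajectory, it recovers the fractional orders, the number of delays and the delays in $O(N)$ operations. It uses neither the equations nor the initial history. Matching lower bounds show that its error rates are minimax optimal, apart from a logarithmic factor in one borderline case. For infinitely smooth equations the errors are $O_P(N^{-1/2+\varepsilon})$ for any prescribed $\varepsilon>0$. When the equations are known up to linear parameters and the orders exceed $1/2$, a second stage estimates orders, delays and parameters together. It attains the Cramér–Rao bound under Gaussian noise and the rate $1/N$ under multiplicative uniform noise. The hypotheses are verified for the time-delayed Logistic and Chen systems.

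## 1. Introduction

Fractional differential equations with delays can behave chaotically. To control or synchronize such a system one needs its orders, delays and parameters, and these must usually be inferred from a measured trajectory.

The usual approach is to minimize a trajectory misfit by heuristic search [2–4]. Gao, Lee, Fei and Tong [1] used differential evolution to estimate all three kinds of unknowns together. Their evidence is numerical, the form of the equations must be known, and their success criterion is met in none of the experiments with noise. They leave open the case in which the equations are also unknown.

Rigorous results exist for neighbouring problems. Zhang et al. [5] prove root-$N$ bounds for stable linear discrete-time fractional systems driven by noise. Short-time asymptotics determine the order of a linear fractional evolution equation [6], even in an unknown medium [7], and Hölder stability is available [8]. The same idea identifies the order of a Caputo SIR model from exact data [9]. Ding, Liu and Lo [10] recover the delay of a linear integer-order parabolic equation from exact data, by following the initial singularity as it propagates. We know of no error bound for the joint identification problem of [1], even when the form of the equations is given.

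Our objective is to solve that problem with unknown equations, unequal orders and several delays, and to find the best possible accuracy. Several ingredients are borrowed.

- Reading orders and delays from singularities comes from [6, 7, 10]. Fractional power expansions of solutions appear in [11, 12].
- Locating a singularity by a zero of a probe functional comes from change-point estimation [13]. The rate for locating a cusp is classical [14].
- The second stage combines integral matching [15], Newton correction of a pilot estimate (see [16] for delays), and Chebyshev fitting under uniform noise [17].

The new difficulty is that each singularity is a sum of many powers whose exponents are unknown, so the signal is not smooth up to the singular point. We cancel these powers using estimated exponents. We then show that a change of the vector field can hide whatever is left.

Section 2 states the model, the results and the algorithms. Section 3 contains the proofs, the two examples and a discussion. Section 4 concludes.

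## 2. Inversion mechanism with unknown equations

### 2.1. The model and the main results

Consider the Caputo system

$$D^{q_i}x_i(t)=F_i(t),\qquad F(t)=f(z(t)),\qquad z(t)=\big(x(t),x(t-\tau_1),\dots,x(t-\tau_m)\big)\tag{1}$$

for $0<t\le T$ and $i=1,\dots,n$, with $x=\varphi$ on $[-T,0]$. We allow $m=0$. Write $e_\lambda(s)=s_+^\lambda/\Gamma(1+\lambda)$ and $I^qg(t)=\int_0^te_{q-1}(t-s)g(s)\,ds$. Equation (1) means $x_i=\varphi_i(0)+I^{q_i}F_i$. Recall that $I^qe_\lambda=e_{q+\lambda}$.

The data are

$$Y_l=x(t_l)+\xi_l,\qquad t_l=lT/N,\quad l=1,\dots,N.$$

The coordinates $\xi_{l,i}$ are independent and satisfy $\mathbb E e^{u\xi_{l,i}}\le e^{\sigma^2u^2/2}$ for all real $u$.

Vectors carry the maximum norm. A $C^\gamma$ function has bounded derivatives up to order $\lceil\gamma\rceil-1$, the last being Hölder of exponent $\gamma-\lceil\gamma\rceil+1$. Fix $\beta>1$ and put

$$\alpha=\min_i q_i,\qquad \bar q=\max_i q_i,\qquad M=\beta\alpha,\qquad K=\lceil\beta\rceil .$$

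For $s\ge0$, let $G_j(s)$ be $F(\tau_j+s)$ minus the left Taylor polynomial of $F$ at $\tau_j$ of degree $K-1$. This polynomial exists by Lemma 1 below. Thus $G_j$ is the singularity that the $j$th delay produces.

For $0<c_0<T$, the class $\mathcal S(\beta,c_0)$ consists of the systems satisfying the following conditions.

- **(A1)** $q_i\in[c_0,1-c_0]$, and $f,\varphi$ have $C^\beta$ norm at most $1/c_0$.
- **(A2)** $|F_i(0)|\ge c_0$ for each $i$.
- **(A3)** $0<\tau_1<\dots<\tau_m\le T-c_0$, and $|\tau_j-k\cdot\tau|\ge c_0$ for each $k\in\mathbb N_0^m$ other than the $j$th unit vector.
- **(A4)** For each $j$ there is $\nu_j\le M-c_0$ such that $c_0s^{\nu_j}\le|G_j(s)|\le s^{\nu_j}/c_0$ for $0<s\le c_0$.

Polynomial fields are included by cutting them off away from the trajectory. Condition (A4) says that each delay is visible. Indeed, by Lemma 1, either $G_j(s)=O(s^M)$ or (A4) holds for some $c_0$. Define the scales

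$$r=N^{-1/(2\bar q+2M+1)},\qquad s_j=N^{-1/(2\bar q+2\nu_j+1)}.\tag{2}$$

**Theorem 1.** *Algorithm 1 below uses only the data, $T$, $\beta$ and $c_0$, and takes $O(N)$ arithmetic operations. For each $\varepsilon>0$ there are $C$ and $N_0$ with the following property. For $N\ge N_0$ and every system in $\mathcal S(\beta,c_0)$, with probability at least $1-\varepsilon$, the algorithm finds the correct $m$ and*

$$|\hat q-q|\le Cr^M,\qquad |\hat\tau_j-\tau_j|\le C\Delta_j,\qquad \Delta_j=\min\{r^{M+1-\nu_j},\,s_j\}.\tag{3}$$

The first term in $\Delta_j$ is the smaller one exactly when $\bar q+\nu_j>1/2$. For a common order $q$ and $\nu_j=q$, the rates are as follows.

| Unknown | Rate |
|---|---|
| order | $N^{-\beta q/(2(\beta+1)q+1)}$ |
| delay, $q\ge1/4$ | $N^{-((\beta-1)q+1)/(2(\beta+1)q+1)}$ |
| delay, $q<1/4$ | $N^{-1/(4q+1)}$ |

If $f$ and $\varphi$ are $C^\infty$, then $\beta$ may be taken arbitrarily large, which gives errors $O_P(N^{-1/2+\varepsilon})$.

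Taking zero noise and $N\to\infty$ shows that the trajectory determines $m$, $q$ and $\tau$ within the class. Given the history, it then determines $f$ on the curve $z([0,T])$. Off that curve, $f$ can be altered without changing the data.

**Theorem 2.** *Let the noise be $\mathcal N(0,\sigma^2)$ with $\sigma>0$. Fix $\beta>1$, $q\in(0,1)^n$, and $\nu=k\cdot q<M$ with $0\ne k\in\mathbb N_0^n$. For small $c_0$ there is $\delta>0$ such that the following hold for all large $N$ and every estimator.*

*(a) For some system in $\mathcal S(\beta,c_0)$ with orders $q+O(r^M)$, the error in the orders is at least $\delta r^M$ with probability at least $1/4$.*

*(b) For some system in $\mathcal S(\beta,c_0)$ with orders $q$, one delay and $\nu_1=\nu$, the error in the delay is at least $\delta\Delta_1$ with probability at least $1/4$. If $\bar q+\nu=1/2$, then $\Delta_1=N^{-1/2}$ is to be replaced here by $(N\log N)^{-1/2}$.*

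Faster rates are possible in the setting of [1]. Suppose that $f=g_0+\sum_{k\ge1}\theta_kg_k$ is a finite sum, where the $g_k$ and $\varphi$ are known and $C^\infty$. Put $\vartheta=(q,\tau,\theta)$, write $x_\vartheta$ for the solution, and let $S_\vartheta=\partial x_\vartheta/\partial\vartheta$.

**Theorem 3.** *Let such a system belong to $\mathcal S(\beta,c_0)$, and let the functions $g_k(z(\cdot))$, $k\ge1$, be linearly independent on $[0,T]$.*

*(a) Steps 1 and 2 of Algorithm 2 estimate $\vartheta$ with error $O_P(N^{-\kappa_0})$ for some $\kappa_0>0$.*

*Assume in addition that $\alpha>1/2$ and that every $\nu_j<1+\alpha$. Then $\mathcal I=T^{-1}\int_0^TS_\vartheta^{\top}S_\vartheta\,dt$ is invertible, and the output $\hat\vartheta$ has the following properties.*

*(b) Under $\mathcal N(0,\sigma^2)$ noise, $\sqrt N(\hat\vartheta-\vartheta)$ converges in law to $\mathcal N(0,\sigma^2\mathcal I^{-1})$. This covariance is the Cramér–Rao bound.*

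*(c) Let $Y_{l,i}=(1+\zeta u_{l,i})x_i(t_l)$, where $\zeta\in(0,1)$ is known and the $u_{l,i}$ are independent and uniform on $[-1,1]$. Then $\hat\vartheta-\vartheta=O_P(1/N)$. This rate is locally minimax if no component of $x$ vanishes on $[0,T]$.*

The independence hypothesis is necessary, since otherwise different values of $\theta$ give the same trajectory. The noise in (c) is that of [1], with its sign read as a fair coin.

### 2.2. The algorithms

Let $y(t)=Y_l$ on $(t_{l-1},t_l]$, and let $\bar y_i(t,s)$ be the mean of $y_i$ over $[t,t+s]$. The operator $E$ doubles the scale: $(Eg)(s)=g(2s)$. Hence $E-2^\lambda$ annihilates $s^\lambda$, as in Richardson extrapolation. Put

$$\mathcal K=\{k\in\mathbb N_0^{n+1}:1\le k_0+\dots+k_n\le K\},\qquad \lambda_k(p)=k_0+\sum_{i=1}^nk_ip_i,$$

and define

$$U_i^p(s)=(E-1)\prod_{k\in\mathcal K}\big(E-2^{p_i+\lambda_k(p)}\big)\,\bar y_i(0,s),$$

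$$W_i(t,s)=\sum_{l=0}^{K+1}(-1)^l\binom{K+1}{l}\bar y_i(t-ls,s).$$

**Algorithm 1** (orders and delays). If an expression is undefined, return any value.

1. **Pilot.** With $s=N^{-1/5}$, set
$$p_i=\log_2\left|\frac{(E-1)\bar y_i(0,2s)}{(E-1)\bar y_i(0,s)}\right|,$$
clipped to $[c_0,1-c_0]$. Compute $r$ from (2) with $p$ in place of $q$, and round it down to a power of two, $\hat r$. Put $\rho=\hat r/\log N$.

2. **Orders.** Repeat $K$ times, for all $i$ simultaneously,
$$p_i\leftarrow\log_2|U_i^p(2\hat r)/U_i^p(\hat r)|.$$
Call the result $\hat q$, and put $\hat M=\beta\min\hat q_i$ and $\hat q_{\max}=\max\hat q_i$.

3. **Detection.** Scan the sampling times $t\le T-c_0/2$ from left to right. Skip those within $c_0/2$ of a nonnegative integer combination of the delays already found, including $0$. Declare a new delay $\tilde\tau_j=t$ whenever $|W_i(t,\rho)|>\rho^{\hat q_i+\hat M-c_0/2}$ for some $i$.

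4. **Exponents.** Set
$$\hat\nu_j=\frac{\log\max_i\hat r^{-\hat q_i}|W_i(\tilde\tau_j,\hat r)|}{\log\hat r},\qquad \hat s_j=N^{-1/(2\hat q_{\max}+2\hat\nu_j+1)},$$
$$J_{ij}(t,s)=\prod_{k\in\mathcal K:\ \lambda_k(\hat q)\ge\hat\nu_j-1/2}\big(E-2^{\hat q_i+\lambda_k(\hat q)}\big)\,W_i(t,s).$$

5. **Delays.** Among the sampling times within $2\rho$ of $\tilde\tau_j$, let $\hat\tau_j$ minimize
$$\Psi_j(t)=\max_{i,s}\frac{N^{1/2}s^{1/2+\hat q_{\max}-\hat q_i}|J_{ij}(t,s)|}{1+\min\{|\log(s/\hat r)|,|\log(s/\hat s_j)|\}},$$
where $s$ runs over the powers of two in $[T/N,\hat r]$.

Once the cumulative sums of the data are stored, each mean costs $O(1)$. Step 3 then costs $O(N)$, and Step 5 costs $O(N\rho\log N)=o(N)$.

**Algorithm 2** (parameters).

1. Run Algorithm 1. Let $\hat x$ be the local mean of $y$ over windows of length $N^{-1/2}$, with $\hat x=\varphi$ for $t\le0$. Form $\hat z$ from $\hat x$ and $\hat\tau$.

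2. Find $\theta$ by linear least squares in $L^2(0,T)$ from
$$\hat x-\varphi(0)-I^{\hat q}g_0(\hat z)\approx\sum_k\theta_kI^{\hat q}g_k(\hat z).$$

3. Repeat $\lceil\log N\rceil$ times. At the current estimate $\tilde\vartheta$, put $L_l(v)=x_{\tilde\vartheta}(t_l)+S_{\tilde\vartheta}(t_l)v$ and replace $\tilde\vartheta$ by $\tilde\vartheta+v$, where $v$ is chosen as follows.
   - Under Gaussian noise, $v$ minimizes $\sum_{l,i}(Y_{l,i}-L_{l,i}(v))^2$.
   - Under multiplicative noise, $v$ minimizes $\max_{l,i}\operatorname{dist}(L_{l,i}(v),\mathcal J_{l,i})$. Here $\mathcal J_{l,i}$ is the interval with endpoints $Y_{l,i}/(1\pm\zeta)$, so this is a linear program.

The forward solutions in Step 3 are taken to be exact.

## 3. Error analysis and discussion

### 3.1. The trajectory near its breaking points

Let $B=\{k\cdot\tau:k\in\mathbb N_0^m\}$. Let $\Lambda$ be the set of nonnegative integer combinations of $1,q_1,\dots,q_n$ that are less than $M$. Since $M=\beta\alpha$, each nonzero element of $\Lambda$ equals $\lambda_k(q)$ for some $k\in\mathcal K$.

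**Lemma 1.** *Under (A1) and (A3) the following hold, with all norms, coefficients and remainders bounded uniformly.*

*(a) The solution has bounded variation. If $0<t\le T$ and $(t-c_0/4,t)\cap B=\emptyset$, then $F\in C^\beta$ and $x_i\in C^{q_i+M}$ on $[t-c_0/8,t]$.*

*(b) For $0\le s\le c_0/16$,*
$$x_i(s)=\varphi_i(0)+\sum_{\lambda\in\Lambda}a^0_{i\lambda}e_{q_i+\lambda}(s)+O(s^{q_i+M}),\qquad a^0_{i0}=F_i(0).$$

*(c) For each $j$ there are coefficients $a_{i\lambda}$ with $G_{j,i}(s)=\sum_{\lambda\in\Lambda}a_{i\lambda}e_\lambda(s)+O(s^M)$. There are also polynomials $P_i$ of degree at most $K$ such that, for $|s|\le c_0/16$,*
$$x_i(\tau_j+s)=P_i(s)+\sum_{\lambda\in\Lambda}a_{i\lambda}e_{q_i+\lambda}(s)+O(|s|^{q_i+M}).$$

*Proof.* (a) In norms with weight $e^{-pt}$, $p\ge1$, each $I^{q_i}$ has norm at most $p^{-\alpha}$. For large $p$ this gives existence and uniqueness by contraction. Extend $v=x-\varphi(0)$ and $F$ from $[0,T]$ by zero to $t<0$. In the weighted $L^1$ norm,

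$$\|v-v(\cdot-h)\|\le Cp^{-\alpha}\|F-F(\cdot-h)\|\le C'p^{-\alpha}\big(h+\|v-v(\cdot-h)\|\big).$$

For large $p$ the left side is therefore $O(h)$, so $x$ has bounded variation.

We use the following local smoothing property.

**(S)** Let $g$ be integrable on $[0,t]$ and $C^\gamma$ on $[t-\eta,t]$, meaning bounded if $\gamma=0$. Then $I^qg\in C^{\gamma+q-\epsilon}[t-\eta',t]$ for $\eta'<\eta$ and small $\epsilon>0$, uniformly in $q\in[c_0,1-c_0]$.

To see this, split $g$ with a smooth cutoff. The distant part contributes a smooth function. On the near part, derivatives commute with $I^q$, and the Hardy–Littlewood theorem on Hölder spaces [18, §3.1] applies.

The set of $t\le T$ with $(t-c_0/4,t)\cap B=\emptyset$ is invariant under $t\mapsto t-\tau_j$. Its positive elements are at least $c_0/4$, and its other elements lie in the history. Suppose that $x\in C^\gamma$, $\gamma\le\beta$, on $[t-\eta,t]$ for all these $t$. Then $F\in C^\gamma$ there for positive $t$, and (S) gains $\alpha/2$ derivatives of $x$ on slightly shorter intervals. Starting from $\gamma=0$, a bounded number of steps gives $F\in C^\beta$. One more step gives $x_i\in C^{q_i+M}$, because $M\le\beta-c_0$.

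(b) For $\alpha\le\gamma\le M$, let $\mathcal E_\gamma$ be the algebra of functions of the form $\sum_{\lambda\in\Lambda,\lambda<\gamma}a_\lambda s^\lambda+O(s^\gamma)$ on $[0,c_0/16]$. If $z\in\mathcal E_\gamma$, then $z(s)-z(0)=O(s^\alpha)$. Taylor's formula for $f$ then has remainder $O(s^{\alpha\beta})$, so $f(z)\in\mathcal E_\gamma$.

The delayed arguments $\varphi(s-\tau_j)$ lie in $\mathcal E_M$. Also $x\in\mathcal E_\alpha$, since $F$ is bounded. Each use of the integral equation raises $\gamma$ to $\min(\gamma+\alpha,M)$. Hence $x,F\in\mathcal E_M$, and applying $I^{q_i}$ proves (b).

(c) Let $F^-$ equal $F$ up to $\tau_j$ and its left Taylor polynomial afterwards. Put $X_i=\varphi_i(0)+I^{q_i}F_i^-$. By (a) and (S), $X_i\in C^{q_i+M}$ near $\tau_j$. Moreover,

$$x_i(\tau_j+s)=X_i(\tau_j+s)+(I^{q_i}G_{j,i})(s),\tag{4}$$

where the last term is zero for $s<0$.

The $j$th delayed argument is $x(s)\in\mathcal E_M$. For $l\ne j$, the point $\tau_j-\tau_l$ is at distance at least $c_0$ from $B$ by (A3). Thus $x(\tau_j-\tau_l+s)\in\mathcal E_M$, by (a) or by the smoothness of $\varphi$. The induction of (b), applied to (4), now gives $G_j\in\mathcal E_M$. Insert this into (4) and expand $X_i$. ∎

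Under (A4), the coefficients $a_{i\lambda}$ with $\lambda<\nu_j$ vanish. Also $\nu_j\ge\alpha$, because $G_j(0)=0$.

### 3.2. Proof of Theorem 1

**Noise.** Take $L$ so large that every statistic at location $t$ and scale $s$ uses data within $(L-1)s$ of $t$. For $s\ge T/N$ put

$$Z(t,s)=\sqrt{N/s}\,\sup_I\Big|\int_I(y-x)\Big|,$$

where $I$ runs over the subintervals of $[t-Ls,t+Ls]\cap[0,T]$. By bounded variation, sampling contributes $O(1/N)$ to each integral. Doob's maximal inequality then gives $\mathbb EZ(t,s)^2\le C$.

Let $\omega_j(s)=1+\min\{|\log(s/r)|,|\log(s/s_j)|\}$. The sum of $\omega_j(s)^{-2}$ over dyadic $s$ is bounded. Hence, for large $Q$, the following hold with probability at least $1-\varepsilon/2$:

$$Z(0,N^{-1/5})\le Q,\qquad Z(0,2r)\le Q,\qquad Z(\tau_j,s)\le Q\,\omega_j(s)$$

for all $j$ and all dyadic $s\in[T/N,1]$.

A sub-Gaussian union bound over pairs of sampling times gives one more estimate. With probability tending to one,

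$$\Big|\int_I(y-x)\Big|\le C\sqrt{|I|\log N/N}\quad\text{for every interval with }|I|\ge T/N.\tag{5}$$

We work on the intersection of these events. Constants may depend on $Q$, but are uniform over the class. We repeatedly use $(Nr)^{-1/2}=r^{\bar q+M}$.

**Orders.** By Lemma 1(b) and (A2), the pilot error is

$$O\big(s^\alpha+(Ns)^{-1/2}s^{-1}\big)=O(N^{-c_0/5})$$

at $s=N^{-1/5}$. Therefore $r/4\le\hat r\le2r$ for large $N$.

Let $d=|p-q|$ be small, and insert Lemma 1(b) into $U_i^p$. The factor $E-1$ removes the constant. The term $\lambda=0$ gives $\kappa_is^{q_i}$, where

$$\kappa_i=\frac{F_i(0)}{\Gamma(q_i+2)}(2^{q_i}-1)\prod_{k\in\mathcal K}\big(2^{q_i}-2^{p_i+\lambda_k(p)}\big)$$

is bounded away from zero. Each other term has $\lambda=\lambda_k(q)$ for some $k\in\mathcal K$, and so acquires a factor $O(d)$. Thus, for $s=\hat r$ and $s=2\hat r$,

$$U_i^p(s)=\kappa_is^{q_i}\big(1+O(d\,r^\alpha+r^M)\big).$$

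One update replaces $d$ by $O(d\,r^\alpha+r^M)$. Since $K\alpha\ge M$, $K$ updates give $|\hat q-q|\le Cr^M$. In particular $s^{\hat q_i}\asymp s^{q_i}$ for $T/N\le s\le1$.

**Probes near a delay.** Fix $j$ and drop it from the notation. Both $W_i$ and $J_i$ have the form $\int y_i(t+su)\psi(u)\,du$. Here $\psi$ is a step function with uniformly bounded support and variation, and it annihilates polynomials of degree at most $K$.

By Lemma 1(c), for $|h|\le s\le\hat r$, the noise-free value at $t=\tau+h$ is $\Phi_i(h,s)+O(s^{q_i+M})$, where

$$\Phi_i(h,s)=s^{q_i}\sum_{\lambda\ge\nu}a_{i\lambda}e_\lambda(s)H(\lambda,h/s),\qquad H(\lambda,v)=\Gamma(1+\lambda)\int e_{q_i+\lambda}(v+u)\psi(u)\,du .$$

Since $q_i+\lambda-1\ge c_0-1$, the functions $H$ and $\partial_vH$ are bounded and uniformly equicontinuous in $(\lambda,v)$. For either function $g$,

$$s^{\lambda-\nu}|g(\lambda,v)-g(\nu,0)|\to0\quad\text{as }(s,v)\to0,$$

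uniformly in $\lambda\in[\nu,M]$. This follows from continuity when $\lambda$ is near $\nu$, and from the factor $s^{\lambda-\nu}$ otherwise. Also $s^M\le s^{\nu+c_0}$. Hence, as $s\to0$ and $h/s\to0$,

$$\Phi_i=s^{q_i}\big[H(\nu,0)G_i(s)+o(s^\nu)\big],\qquad
\partial_h\Phi_i=s^{q_i-1}\big[\partial_vH(\nu,0)G_i(s)+o(s^\nu)\big].\tag{6}$$

No separation between the exponents is needed here.

For $W_i$ we have $H(\nu,0)=\Gamma(1+\nu)/\Gamma(q_i+\nu+2)$. For $J_i$,

$$\partial_vH(\nu,0)=\frac{\Gamma(1+\nu)}{\Gamma(q_i+\nu+1)}\prod_{\lambda_k(\hat q)\ge\hat\nu-1/2}\big(2^{q_i+\nu-1}-2^{\hat q_i+\lambda_k(\hat q)}\big).\tag{7}$$

**Detection.** By (5), the noise in $W_i(t,\rho)$ is $O(r^{\bar q+M}\log N)$, which is negligible against the threshold.

Suppose that $\tau_1,\dots,\tau_{j-1}$ have been found within $\rho$. Every point of $B$ below $\tau_j$ is a combination of these delays with a bounded number of terms. So at an unskipped time $t\le\tau_j-\rho$, Lemma 1(a) applies at $t+\rho$. The noise-free value of $W_i$ is then $O(\rho^{q_i+M})$, and no delay is declared.

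By (A3), the sampling time nearest $\tau_j$ is not skipped on account of the earlier delays. At that time, (6) and (A4) give

$$|W_i|\gtrsim\rho^{q_i+\nu_j}\ge\rho^{q_i+M-c_0}$$

for some $i$, which exceeds the threshold. Hence $|\tilde\tau_j-\tau_j|\le\rho$. The first argument also shows that nothing is declared after $\tilde\tau_m$, so $m$ is found correctly.

Since $\rho=o(\hat r)$, (6) gives $\max_i\hat r^{-q_i}|W_i(\tilde\tau_j,\hat r)|\asymp r^{\nu_j}$. Thus $\hat\nu_j=\nu_j+O(1/\log N)$ and $\hat s_j\asymp s_j$. It follows that (7) is bounded away from zero, and that the denominator in $\Psi_j$ is comparable to $\omega_j(s)$.

**Delays.** Now let $\Phi_i$ refer to $J_i$. Every exponent $\lambda\ge\nu$ in $\Phi_i$ has a matching factor in the product defining $J_i$. Therefore $\Phi_i(0,s)=O(s^{q_i}r^M)$.

Moving from $\tau$ to the nearest sampling time changes the noise-free value of $J_i$ by $O(1/(Ns))$. The noise is $O(\omega(s)(Ns)^{-1/2})$. Since $N^{1/2}s^{1/2+\bar q}r^M\le C$ for $s\le\hat r$, we obtain $\Psi\le C$ at that sampling time. Hence $\Psi(\hat\tau)\le C$.

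Put $h=\hat\tau-\tau$, so that $|h|\le3\rho$. By (6), (7) and (A4), there is $\eta>0$ such that whenever $|h|\le\eta s$,

$$|\Phi_i(h,s)-\Phi_i(0,s)|\gtrsim|h|\,s^{q_i+\nu-1}\quad\text{for some }i.$$

Combining this with $\Psi(\hat\tau)\le C$ and the error bounds above gives

$$N^{1/2}s^{\bar q+\nu-1/2}|h|\le C\omega(s)\tag{8}$$

for every dyadic $s\in[T/N,\hat r]$ with $|h|\le\eta s$.

The choice $s=\hat r$ gives $|h|\le Cr^{M+1-\nu}$. If $|h|\ge s_j$, choose also a dyadic $s\in[|h|/\eta,2|h|/\eta)$. Then (8) implies

$$(s/s_j)^{\bar q+\nu+1/2}\le C\big(1+\log(s/s_j)\big),$$

so $|h|\le Cs_j$. This proves (3). ∎

### 3.3. Proof of Theorem 2

We use the two-point method [19, Ch. 2]. Suppose that two systems satisfy

$$\mathcal D:=\sum_{l,i}\big(\tilde x_i(t_l)-x_i(t_l)\big)^2\le\sigma^2 .$$

By Pinsker's inequality, their data laws are within $1/2$ in total variation. Under one of them, any estimator errs by at least half the parameter distance with probability at least $1/4$.

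Write $g=O_r(As^\mu)$ if $g$ is smooth on $[0,T+1]$, vanishes on $[0,r/2]$, and satisfies $|g^{(l)}(s)|\le C_lAs^{\mu-l}$ for all $l$. We need two facts.

**(i)** If $\mu>-1$, then $D^pg=O_r(As^{\mu-p})$, locally uniformly in $p\in(0,1)$. This follows by differentiating

$$I^{1-p}g(s)=\frac{s^{1-p}}{\Gamma(1-p)}\int_0^1(1-u)^{-p}g(su)\,du .$$

**(ii)** Let $V$ be continuous and strictly increasing, with $V(0)=0$. Suppose that $V\asymp s^\alpha$, $V'\asymp s^{\alpha-1}$ and $|V^{(l)}|\le C_ls^{\alpha-l}$ for $s\ge r/2$. If $\mu<M$, then $g\circ V^{-1}$ extends from $[0,V(T)]$ to $\mathbb R$ with $C^\beta$ norm at most $CAr^{\mu-M}$.

Indeed, $g\circ V^{-1}$ vanishes for $v\le V(r/2)$. For larger $v$, the chain rule bounds its $K$th derivative by

$$CAv^{\mu/\alpha-K}\le CAr^{\mu-M}v^{\beta-K}.$$

Since $-1<\beta-K\le0$, integration gives the Hölder bound. Then cut off beyond $V(T)$.

Label the components so that $q_1=\alpha$ and $q_n=\bar q$, and take $\varphi=0$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Below, $\delta$ is a small constant.

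**(a)** Take $m=0$ and $f\equiv(1,\dots,1)$, so that $x_i=e_{q_i}$. Put $h=\delta r^M$ and

$$X(s)=e_{\bar q}(s)\,(s/r)^{h(1-\chi(s/r))},\qquad X_0(s)=e_{\bar q}(s)\,(s/r)^h .$$

We have $h\log(1/r)\to0$, and $1+|\log(s/r)|\le C(s/r)^\alpha$ for $s\ge r/2$. Hence $X-X_0=O_r(hr^{-\alpha}s^{\bar q+\alpha})$. The function $D^{\bar q+h}X_0$ is a constant $a_0=1+o(1)$. By (i),

$$D^{\bar q+h}X=a_0+g,\qquad g=O_r(hr^{-\alpha}s^\alpha).$$

Let $\tilde x_n=X$, keep the other components, and put $V=\tilde x_1$. This $V$ satisfies the hypotheses of (ii), also when $n=1$. Then $\tilde x$ solves the system in which $q_n$ is replaced by $\bar q+h$ and $f_n$ by $a_0+g\circ V^{-1}(x_1)$.

By (ii), the field has changed by at most $C\delta+o(1)$ in $C^\beta$, so both systems lie in the class. The trajectories differ only on $[0,r]$, and there by $O(hr^{\bar q})$. Therefore

$$\mathcal D\le CNh^2r^{2\bar q+1}=C\delta^2 .$$

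**(b)** Take $\tau=2T/3$, $f_i=1$ for $i<n$, and $f_n=1+\prod_lx_l(t-\tau)^{k_l}$, cut off away from the trajectory. Since $T<2\tau$,

$$x_n(t)=e_{\bar q}(t)+P(t-\tau),$$

where $P$ is a positive multiple of $e_\mu$ and $\mu=\bar q+\nu$.

Suppose first that $\mu>1/2$. Put $h=\delta r^{M+1-\nu}=o(r)$ and

$$\tilde P(s)=P(s)+\chi(s/r)\big(P(s+h)-P(s)\big).$$

Then $\tilde P-P=O_r(hs^{\mu-1})$. By (i), $g:=D^{\bar q}(\tilde P-P)=O_r(hs^{\nu-1})$.

Change the delay to $\tau+h$, and add $g\circ e_\alpha^{-1}(x_1(t-\tau-h))$ to $f_n$. By (ii), the added term has $C^\beta$ norm at most $C\delta$. It preserves (A4) with the same $\nu$, because $|g(s)|\le C(h/r)s^\nu$. The new solution has $\tilde x_n(t)=e_{\bar q}(t)+\tilde P(t-\tau-h)$, and its other components are unchanged.

At $t=\tau+s$, the two solutions agree unless $0\le s\le r+h$. On that range they differ by at most

$$P(s)-P(s-h)\le Ch(s+h)^{\mu-1}.$$

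Since $Nh\to\infty$, sums over the sampling times are bounded by integrals, and

$$\mathcal D\le CNh^2\int_0^{3r}(s+h)^{2\mu-2}\,ds\le CNh^2r^{2\mu-1}=C\delta^2 .$$

If $\mu\le1/2$, change only the delay. The same integral, now over $[0,T]$, gives $\mathcal D\le CNh^{2\mu+1}$ for $\mu<1/2$, and $\mathcal D\le CNh^2\log(1/h)$ for $\mu=1/2$. Take $h=\delta N^{-1/(2\mu+1)}$ and $h=\delta(N\log N)^{-1/2}$, respectively.

In every case $\mathcal D\le\sigma^2$ for small $\delta$. ∎

### 3.4. Proof of Theorem 3

**(a)** The solution is $\alpha$-Hölder. By (5) and Theorem 1, $\|\hat z-z\|_\infty$ and $|\hat q-q|$ are $O_P(N^{-\kappa_0})$ for some $\kappa_0>0$. The regression in Step 2 therefore perturbs the exact identity

$$x-\varphi(0)-I^qg_0(z)=\sum_k\theta_kI^qg_k(z)$$

by $O_P(N^{-\kappa_0})$. The Gram matrix of this identity is invertible because $I^q$ is injective. This proves (a).

For the rest, let $D_0f$ and $D_jf$ be the Jacobians with respect to the current state and the $j$th delayed state. Put $R_j(t)=D_jf(z(t))\,x'(t-\tau_j)$. For $v=(v^q,v^\tau,v^\theta)$, define $w=S_\vartheta v$ by $w=0$ for $t\le0$ and

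$$w_i=v_i^q\,\partial_{q_i}I^{q_i}F_i+I^{q_i}\Big[D_0f\,w+\sum_j\big(D_jf\,w(\cdot-\tau_j)-v_j^\tau R_j\big)+\sum_kv_k^\theta g_k(z)\Big]_i .\tag{9}$$

Here $\partial_{q_i}$ acts on the kernel only.

**Lemma 2.** *Let $0<\kappa<\alpha-1/2$. Uniformly for $\vartheta_1,\vartheta_2$ near $\vartheta$, with $d=|\vartheta_2-\vartheta_1|$,*

$$\|x_{\vartheta_2}-x_{\vartheta_1}-S_{\vartheta_1}(\vartheta_2-\vartheta_1)\|_\infty\le Cd^{1+\kappa},\qquad \|S_{\vartheta_2}-S_{\vartheta_1}\|_\infty\le Cd^\kappa .$$

*If every $\nu_j<1+\alpha$, then $S_\vartheta v\equiv0$ implies $v=0$.*

*Proof.* Cut off the $g_k$ away from the trajectory. The estimates below show that the cutoff is inactive near $\vartheta$.

The kernel $e_{q_i-1}$ has $L^2$ modulus of continuity $O(h^\kappa)$. So $I^{q_i}$ maps $L^2$ boundedly into $C^\kappa$. By the first argument of Lemma 1(a), $F$ extended by zero has bounded variation, and $x_i'=e_{q_i-1}*dF_i$ for $t>0$. Thus $x'\in L^2(-T,T)$ has the same modulus, and

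$$\|x(\cdot-\tau-h)-x(\cdot-\tau)+hx'(\cdot-\tau)\|_2=O(|h|^{1+\kappa}).\tag{10}$$

Let $\Delta$ denote differences between the two systems. Subtracting their integral equations and using the weighted supremum norm gives $\|\Delta x\|_\infty=O(d)$. Consequently

$$\|\Delta z\|_2+\|\Delta F\|_2+\|\Delta x\|_{C^\kappa}=O(d),\qquad \|\Delta z\|_\infty=O(d^\kappa).$$

When $\Delta x$ is inserted into (9), three kinds of error arise.

- The quadratic Taylor remainder of $f$ is $O(d^{1+\kappa})$ in $L^2$.
- The change of delays contributes $O(d^{1+\kappa})$ in $L^2$, by (10) and the $C^\kappa$ bound on $\Delta x$.
- The change of orders contributes $O(d^2)$, since $q\mapsto e_{q-1}$ is smooth into $L^2(0,T)$.

The weighted norm now gives the first estimate. The second follows by expanding $x_{\vartheta_2+v}-x_{\vartheta_2}$ about both $\vartheta_1$ and $\vartheta_2$, for $|v|=d$.

Suppose that $w=S_\vartheta v\equiv0$. As $t\to0$, the first term of (9) is

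$$v_i^q\,F_i(0)\,e_{q_i}(t)\log t\,(1+o(1)),$$

and the second is $O(t^{q_i})$. Hence $v^q=0$, and so $\sum_jv_j^\tau R_j=\sum_kv_k^\theta g_k(z)$ almost everywhere.

Near $\tau_j$ the right side is $C^\alpha$. So is each $R_l$ with $l\ne j$, by Lemma 1(a) with large $\beta$. If $v_j^\tau\ne0$, then $R_j$ is also $C^\alpha$ there. Now use

$$F'=D_0f\,x'+\sum_lR_l,\qquad x_i'=F_i(0)e_{q_i-1}+I^{q_i}F_i' .$$

Since $F'\in L^2$, the derivative $x'$ is bounded near $\tau_j$, and hence so is $F'$. Two applications of (S) give $F'\in C^\alpha$ near $\tau_j$. Then $G_j(s)=O(s^{1+\alpha})$, contradicting $\nu_j<1+\alpha$. Thus $v^\tau=0$, and linear independence gives $v^\theta=0$. ∎

In particular $\mathcal I$ is invertible. Let $d=|\tilde\vartheta-\vartheta|$ be the error before a step of Algorithm 2, and let $\vartheta^+$ be the next iterate.

**(b)** Put $\Xi_N(\tilde\vartheta)=N^{-1/2}\sum_lS_{\tilde\vartheta}(t_l)^{\top}\xi_l$. By Lemma 2,

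$$\vartheta^+-\vartheta=\big(\mathcal I+o(1)+O(d^\kappa)\big)^{-1}N^{-1/2}\,\Xi_N(\tilde\vartheta)+O(d^{1+\kappa}).$$

The increments of the Gaussian field $\Xi_N$ have standard deviation at most $C|\vartheta_1-\vartheta_2|^\kappa$. Dudley's entropy bound [20, Cor. 2.2.8] therefore gives, uniformly in $N$,

$$\mathbb E\sup_{|\tilde\vartheta-\vartheta|\le\eta}|\Xi_N(\tilde\vartheta)-\Xi_N(\vartheta)|\le C\eta^\kappa .$$

Each step thus replaces $d$ by at most $Cd^{1+\kappa}+O_P(N^{-1/2})$, with one random constant for all steps. By (a), the error is $O_P(N^{-1/2})$ after a bounded number of steps, and it remains so. The last step gives

$$\sqrt N(\hat\vartheta-\vartheta)=\mathcal I^{-1}\Xi_N(\vartheta)+o_P(1).$$

Finally, $\Xi_N(\vartheta)$ is Gaussian with covariance tending to $\sigma^2\mathcal I$. The Fisher information of the sample is $N\sigma^{-2}(\mathcal I+o(1))$.

**(c)** We always have $x_i(t_l)\in\mathcal J_{l,i}$. Each endpoint of $\mathcal J_{l,i}$ lies within $CQ/N$ of $x_i(t_l)$ with probability at least $Q/(2N)$, independently for different $l$.

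By injectivity and compactness, finitely many sets cover the unit sphere of vectors $v$ with the following property. On each set, one component $(S_\vartheta v)_i$ has a fixed sign and modulus at least $c_1>0$ on a fixed time interval. With probability at least $1-Ce^{-c_2Q}$, each of these intervals contains a sample whose endpoint on the relevant side is within $CQ/N$ of $x_i(t_l)$. On that event, for all $v$,

$$\max_{l,i}\operatorname{dist}\big(x_i(t_l)+(S_\vartheta(t_l)v)_i,\ \mathcal J_{l,i}\big)\ge c_1|v|-CQ/N .$$

The linear program has value at most $Cd^{1+\kappa}$, as one sees by taking $v=\vartheta-\tilde\vartheta$. Its optimal prediction equals

$$x+S_\vartheta(\vartheta^+-\vartheta)+O\big(d^{1+\kappa}+d^\kappa|\vartheta^+-\vartheta|\big).$$

Hence $|\vartheta^+-\vartheta|\le C(d^{1+\kappa}+Q/N)$ for small $d$. Iterating from (a) gives the rate $1/N$.

If no component of $x$ vanishes, the laws of one sample under $\vartheta$ and $\vartheta+v$ are within $C|v|$ in total variation. The full data laws are then within $CN|v|$. The two-point method with $|v|=\delta/N$ gives the lower bound. ∎

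### 3.5. The time-delayed Logistic and Chen systems

Both examples of [1] have one order, one delay and a constant history. Let the solution exist on $[0,T]$ with $T>\tau$. Then (A1) and (A3) hold for small $c_0$.

Let $X$ solve the equation with the delayed argument frozen at $\varphi$. It equals $x$ on $[0,\tau]$ and is smooth near $\tau$. Put

$$\Theta(s)=f\big(X(\tau+s),x(s)\big)-f\big(X(\tau+s),\varphi\big).$$

The difference $w(s)=(x-X)(\tau+s)$ satisfies $w=I^q[\Theta+O(|w|)]$. Also $G_1=\Theta+O(|w|)+O(s^\beta)$. So if $|\Theta(s)|\asymp s^\nu$ with $\nu<M$, then $w=O(s^{\nu+q})$ and (A4) holds with $\nu_1=\nu$.

**Logistic system.** Here

$$D^qx=-ax+\gamma x(t-\tau)\big(1-x(t-\tau)\big),\qquad \varphi=1/2,$$

with $a\in[20,40]$ and $\gamma\in[-60,-50]$. We have $F(0)=-a/2+\gamma/4<0$.

The history sits at the critical point of the feedback, so $\Theta(s)=-\gamma(x(s)-1/2)^2$ and $\nu_1=2q$. On $[0,\tau]$, the functions multiplying $a$ and $\gamma$ are $-x(t)$ and $1/4$. They are independent because $x$ is not constant.

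**Chen system.** Here

$$\begin{aligned}D^qx_1&=a\big(x_2-x_1(t-\tau)\big),\\ D^qx_2&=(c-a)x_1(t-\tau)-x_1x_3+cx_2,\\ D^qx_3&=x_1x_2-bx_3(t-\tau),\end{aligned}$$

with $\varphi=(0.2,0,0.5)$ and $(a,b,c)\in[30,40]\times[0.001,10]\times[20,30]$. All components of

$$F(0)=\big(-0.2a,\ 0.2(c-a)-0.1,\ -0.5b\big)$$

are negative. We have $\Theta=O(s^q)$ and $\Theta_1(s)\sim0.2a^2e_q(s)$, so $\nu_1=q$.

At $t=0$, the vectors multiplying $a$, $b$ and $c$ are $(-0.2,-0.2,0)$, $(0,0,-0.5)$ and $(0,0.2,0)$. These are independent.

In both systems $\nu_1<1+q$. Thus, with any $\beta>2$ and small $c_0$, Theorems 1 and 3(a) apply throughout the coefficient ranges of [1], for all $0<q<1$ and $0<\tau<T$. Theorem 3(b) and (c) apply whenever $1/2<q<1$. This includes the three orders $0.9$, $0.94$ and $0.97$ used in [1].

### 3.6. Discussion of the results

For unknown equations of finite smoothness, the orders cannot be estimated at the rate $N^{-1/2}$. The construction in Theorem 2 shows why: a change of the field can erase every effect of a changed order outside a window of length $r$. The same happens for a changed delay.

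Condition (A2) cannot simply be dropped. For $0<p<1/2$, take $x_1=t^p$ and $x_2=t^{3p}$. Then $D^px_2$ is a multiple of $x_1^2$, while $D^{2p}x_2$ is a multiple of $x_1$. The trajectory therefore does not determine $q_2$.

The results have three limits. The record must begin at the initial time, as it does in [1]. Delays that are sums of other delays are excluded by (A3). The bounds are asymptotic in $N$ for fixed $T$, and the constants may be large. No simulations were carried out, and we make no claim about performance on short records.

## 4. Conclusions

The orders and delays of a nonlinear fractional system can be recovered from one noisy trajectory in linear time, without knowing its equations. The rates (3) are minimax optimal, except for a factor $\sqrt{\log N}$ in the delay when $\bar q+\nu_j=1/2$. Under (A1)–(A4), this answers the question left open in [1].

For the parametric examples of [1], the same mechanism removes the need for a global search. It leads to efficient estimates under Gaussian noise and to errors of order $1/N$ under the noise model used there. The borderline logarithm, resonant delays, and records that omit the initial transient remain open.
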